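# Flipped cones and the identity of Gunnells and Sturm

Claude

*Autonomous unpublished manuscript*

## Abstract

Gunnells and Sturm expressed the reciprocal of the norm on a totally real field as a sum of rational functions over an infinite fan, an identity needed in Sczech's proof of Satake's conjecture. We give a short proof of their theorem. Each term is the Laplace transform of a step function, and these step functions add up to the indicator function of the totally positive chamber. The argument includes the singular terms and proves absolute convergence along the way.

## 1. Introduction

**1.1.** Consider a totally real field $F$ of degree $n$, embedded in $\mathbf R^n$, and a subdivision $C$ of the chamber $\Delta_\infty=(\mathbf R_{>0})^n$ into $F$-rational simplicial cones. Suppose that $C$ is locally finite and stable under a finite-index group of totally positive units. To a cone $t$ spanned by a basis $A_1,\dots,A_n$ one attaches the rational function

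$$h^*(t)(x)=\frac{1}{|\det(A_1,\dots,A_n)|\,\lambda_1\cdots\lambda_n},\qquad x=\sum\lambda_iA_i .$$

The main theorem of [GS] says that for totally positive $x_0\in F$,

$$\sum_t h^*(t)(x_0)=\frac1{\mathrm N(x_0)},\tag{$\bullet$}$$

provided the terms with a pole at $x_0$ are first collected into suitable finite groups. Sczech [Sc2] uses this identity to unfold the $L$-series in Satake's conjecture [Sa], which relates their special values to intersection numbers of cusp divisors.

As an illustration, take $F=\mathbf Q(\sqrt5)$, the fan whose rays pass through the powers of $(3+\sqrt5)/2$, and $x_0=1$. The two cones containing $x_0$ form one group, which contributes $3/\sqrt5$, and $(\bullet)$ reads

$$\frac3{\sqrt5}-\frac2{\sqrt5}\Bigl(\frac1{1\cdot3}+\frac1{3\cdot8}+\frac1{8\cdot21}+\cdots\Bigr)=1 .$$

**1.2.** The only earlier proof of $(\bullet)$ that we know is the one in [GS]. It develops a duality theory for polyhedral cycles, constructs special systems of units, and uses them to exhaust $\Delta_\infty$ by convex unions of cones in a refinement of $C$. The resulting partial sums are evaluated by an integral formula of Hurwitz [Hur]. Absolute convergence, which is needed to change the fan, is quoted from [Sc2].

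Two later results are related. Hirose [Hi] showed that the dual of a fundamental domain for the units is again a fundamental domain, modulo cocycle relations, degenerate cones and the unit action. Diaz y Diaz and Friedman [DF] wrote the indicator function of $\Delta_\infty$ as a signed sum over unit translates of explicit cones inside $\Delta_\infty$; see also [CDG]. We use neither result.

**1.3.** Our proof works with the given fan and takes no partial sums. Apart from linear algebra and calculus, it needs only Dirichlet's unit theorem.

For generic $x$, reverse those edges of the dual cone of $t$ that pair negatively with $x$. Then $h^*(t)(x)$ is, up to sign, the integral of $e^{-\langle x,y\rangle}$ over this flipped cone (§3). Integrality of traces confines the flipped cones, suitably grouped, to thin regions. Consequently we may sum under the integral sign, and the sum of the integrands is locally finite off the coordinate hyperplanes (§4).

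It remains to count with signs the flipped cones containing a point $y$ (§5). If $y$ is totally positive, the count is visibly $1$. If $y$ has a negative coordinate, we send that coordinate to $-\infty$. The count does not change along the way, and it is $0$ as soon as $\langle x_0,y\rangle<0$.

**1.4. Acknowledgements.** Flipped cones come from the polar decomposition of a simple polytope, due to Varchenko [Var] and Lawrence [Law]. The expansion in Lemma 2 is Lawrence's inclusion–exclusion argument. The device of proving independence of the flipping vector, and then choosing that vector to suit the point, is also borrowed from proofs of their theorem; see [KSW] and [Haa]. Lemma 1(2) is an affine form of Hurwitz's formula, and differences of sign functions like ours are familiar from indefinite theta series [Zwe]. According to [GS], absolute convergence was first proved in the preprint [Sc2], which we have not seen.

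## 2. Notation and statement of the main result

**2.1.** Write $x^{(1)},\dots,x^{(n)}$ for the coordinates of $x\in\mathbf R^n$ and $\mathrm N(x)$ for their product. Vectors are multiplied coordinatewise. The standard basis, scalar product and length are denoted $e_i$, $\langle x,y\rangle$ and $|x|$. The real embeddings place $F$ and its ring of integers $\mathbf Z_F$ inside $\mathbf R^n$, so that $\langle x,y\rangle=\operatorname{Tr}(xy)$ on $F$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

Let $V$ have finite index in the group of totally positive units. By Dirichlet's theorem, $\log V$ is a lattice in the hyperplane of vectors with coordinate sum zero. Hence $\Delta_\infty=\mathbf R_{>0}\,VK$ for some compact $K\subset\Delta_\infty$. Since $|\varepsilon|\ge\exp\bigl(\frac1n\max_i|\log\varepsilon^{(i)}|\bigr)$ for $\varepsilon\in V$, we also have

$$\sum_{\varepsilon\in V}|\varepsilon|^{-1}<\infty.\tag{1}$$

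**2.2.** A *fan* is a set of closed polyhedral cones that contains the faces of its members, and in which any two members meet in a common face. As in [GS], a fan $C$ is *good* if

1. its cones are simplicial and spanned by elements of $F$;
2. their union is $\Delta_\infty\cup\{0\}$;
3. each point of $\Delta_\infty$ has a neighborhood meeting only finitely many cones; and
4. $C$ is stable under a group $V$ as above.

Fix such a fan. The letter $t$ always denotes an $n$-dimensional cone of $C$. These cones cover $\Delta_\infty$, since their union is closed and dense in it. We write $\sigma\le\rho$ when $\sigma$ is a face of $\rho$, allowing equality. For $\sigma\ne\{0\}$, the set

$$T(\sigma)=\{t\mid\sigma\le t\}$$

is finite. Every nonzero cone has a $V$-translate meeting $K$, so there is a finite set $R$ of representatives for the nonzero cones modulo $V$. In particular $C$ is countable.

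**2.3.** The *generator* of a ray of $C$ is the shortest nonzero element of $\mathbf Z_F$ on it. Let $G(\sigma)$ be the set of generators of the rays of $\sigma$. Then $G(t)$ is a $\mathbf Q$-basis of $F$, and its dual basis $(B_{t,A})_{A\in G(t)}$ also lies in $F$. For $\varepsilon\in V$ we have $G(\varepsilon t)=\varepsilon G(t)$ and $B_{\varepsilon t,\varepsilon A}=\varepsilon^{-1}B_{t,A}$.

Put $\ell_{t,A}(x)=\langle x,B_{t,A}\rangle$. These are the coordinates of $x$ in the basis $G(t)$, so

$$\langle x,y\rangle=\sum_{A\in G(t)}\ell_{t,A}(x)\,\langle A,y\rangle.\tag{2}$$

The function of §1.1, which does not depend on the scaling of the spanning vectors, is

$$h^*(t)(x)=\frac{|\det(B_{t,A})_{A\in G(t)}|}{\prod_{A\in G(t)}\ell_{t,A}(x)} .$$

Call $x\in\mathbf R^n$ *generic* if no $\ell_{t,A}$ vanishes at $x$. This excludes countably many hyperplanes, so generic points are dense.

**2.4.** Fix a totally positive $x_0\in F$. Let $\mathcal U$ be the set of cones $\sigma\in C$ such that $x_0$ lies in the linear span of $\sigma$ but not in that of any proper face. Equivalently,

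$$x_0=\sum_{A\in G(\sigma)}\lambda_{\sigma,A}\,A\qquad\text{with all }\lambda_{\sigma,A}\neq0 .$$

Each $t$ has exactly one face in $\mathcal U$, spanned by the $A\in G(t)$ with $\ell_{t,A}(x_0)\ne0$. Thus the sets $T(\sigma)$, $\sigma\in\mathcal U$, partition the $n$-dimensional cones. Set

$$\Theta_\sigma=\sum_{t\in T(\sigma)}h^*(t),\qquad S(C)(x_0)=\sum_{\sigma\in\mathcal U}\Theta_\sigma(x_0).$$

This is the series of [GS, §2.7]. The $n$-dimensional members of $\mathcal U$ give its nonsingular terms, and the other members give its sums over the stars of singular cones.

**Theorem 1.** *For every good fan $C$ and every totally positive $x_0\in F$, the rational functions $\Theta_\sigma$, $\sigma\in\mathcal U$, are regular at $x_0$, the series $S(C)(x_0)$ converges absolutely, and*

$$S(C)(x_0)=\frac1{\mathrm N(x_0)} .$$

## 3. Flipped cones

**3.1.** For generic $x$ and arbitrary $y\in\mathbf R^n$, define

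$$k_{t,A}(x,y)=[\ell_{t,A}(x)>0]-[\langle A,y\rangle<0],\qquad k_t(x,y)=\prod_{A\in G(t)}k_{t,A}(x,y).$$

As a function of $y$, the product $k_t$ is the signed indicator function of the flipped cone of §1.3. Directly from the definition,

$$k_{t,A}(x,y)\ne0\quad\Longrightarrow\quad\ell_{t,A}(x)\,\langle A,y\rangle\ge0.\tag{3}$$

**Lemma 1.** *Let $x$ be generic.*

1. *If $\langle x,y\rangle<0$, then $k_t(x,y)=0$.*
2. *We have $h^*(t)(x)=\int_{\mathbf R^n}k_t(x,y)\,e^{-\langle x,y\rangle}\,dy$, and the integral converges absolutely.*

*Proof.* The first statement follows from (2) and (3). For the second, use the coordinates $u_A=\langle A,y\rangle$, in which $dy=|\det(B_{t,A})|\prod du_A$. By (2) the integral splits into the factors

$$\int_{\mathbf R}\bigl([\lambda>0]-[u<0]\bigr)e^{-\lambda u}\,du=\frac1\lambda,\qquad\lambda=\ell_{t,A}(x)\ne0.\qquad\blacksquare$$

**3.2.** For a nonzero cone $\sigma\in C$, put

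$$g_\sigma(y)=\sum_{t\in T(\sigma)}\ \prod_{A\in G(t)\setminus G(\sigma)}k_{t,A}(x,y).$$

The next lemma justifies omitting $x$ from the notation. It will handle both the singular terms in §4 and the wall crossings in §5.

**Lemma 2.**

1. *The value $g_\sigma(y)$ is the same for all generic $x$, and equals $1$ if $y\in\Delta_\infty$.*
2. *If $y\ne0$ is orthogonal to $\sigma$, then $g_\sigma(y)=0$.*

*Proof.* Expand each product. The generators for which we pick the term $-[\langle A,y\rangle<0]$ span, together with $\sigma$, a face $\rho$ of $t$. Collecting terms according to $\rho$ gives

$$g_\sigma(y)=\sum_{\rho\ge\sigma}m_\rho\prod_{A\in G(\rho)\setminus G(\sigma)}\bigl(-[\langle A,y\rangle<0]\bigr),\tag{4}$$

where $m_\rho$ counts the $t\in T(\rho)$ with $\ell_{t,A}(x)>0$ for all $A\in G(t)\setminus G(\rho)$.

We claim that $m_\rho=1$. Let $p=\sum_{A\in G(\rho)}A$, and let $\delta>0$ be small. By local finiteness, any $t$ containing $p+\delta x$ contains $p$, and so belongs to $T(\rho)$. For $t\in T(\rho)$, the coordinates of $p+\delta x$ in the basis $G(t)$ are

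$$1+\delta\ell_{t,A}(x)>0\quad(A\in G(\rho)),\qquad\delta\ell_{t,A}(x)\ne0\quad(A\notin G(\rho)).$$

Hence $m_\rho$ counts the cones $t$ containing $p+\delta x$, and this point is interior to each of them. The cones $t$ cover $\Delta_\infty$ and have disjoint interiors, so $m_\rho=1$.

Thus (4) does not involve $x$. If $y\in\Delta_\infty$, only the term $\rho=\sigma$ survives. This proves the first statement.

For the second we are now free to choose a generic $x$ with $\langle x,y\rangle<0$. Let $t\in T(\sigma)$. Some term on the right of (2) is negative, and its index $A$ is not in $G(\sigma)$ because $y$ is orthogonal to $\sigma$. By (3), $k_{t,A}(x,y)=0$. So every product in the definition of $g_\sigma(y)$ vanishes. $\blacksquare$

## 4. Units and convergence

**4.1.** For $\sigma\in\mathcal U$, define the step function

$$\chi_\sigma(y)=g_\sigma(y)\prod_{A\in G(\sigma)}\bigl([\lambda_{\sigma,A}>0]-[\langle A,y\rangle<0]\bigr).$$

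It satisfies $|\chi_\sigma|\le m$, where $m=\max_{\rho\in R}\#T(\rho)$. Choose also a unit $\varepsilon_\sigma\in V$ with $\varepsilon_\sigma^{-1}\sigma\in R$. Any one unit is chosen for at most $\#R$ cones, so (1) gives

$$\sum_{\sigma\in\mathcal U}\frac1{|\varepsilon_\sigma|}<\infty,\qquad\sum_{\sigma\in\mathcal U}\frac1{|\varepsilon_\sigma^{-1}|}<\infty.\tag{5}$$

**Lemma 3.** *There is a constant $c>0$ with the following properties for all $\sigma\in\mathcal U$ and $y\in\mathbf R^n$. If $x=x_0+\varepsilon_\sigma z$ is generic and $|z|\le c$, then*

$$\chi_\sigma(y)=\sum_{t\in T(\sigma)}k_t(x,y).\tag{6}$$

*Moreover,*

$$\chi_\sigma(y)\ne0\quad\Longrightarrow\quad c\,|\varepsilon_\sigma y|\le\langle x_0,y\rangle.\tag{7}$$

*Proof.* Let $\mathcal B\subset F$ be the finite set of all $B_{t,A}$ with $t\in T(\rho)$ for some $\rho\in R$. Choose an integer $D\ge1$ with $Dx_0\mathcal B\subset\mathbf Z_F$, and then $c>0$ with $c|B|<1/D$ for all $B\in\mathcal B$.

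Write $\varepsilon=\varepsilon_\sigma$, and let $t\in T(\sigma)$ and $A\in G(\sigma)$. Then $B_{t,A}=\varepsilon^{-1}B$ for some $B\in\mathcal B$, so

$$\lambda_{\sigma,A}=\ell_{t,A}(x_0)=\operatorname{Tr}(\varepsilon^{-1}x_0B)$$

is a nonzero element of $D^{-1}\mathbf Z$. Therefore $\ell_{t,A}(x)=\lambda_{\sigma,A}+\langle z,B\rangle$ has the same sign as $\lambda_{\sigma,A}$. The factors of $k_t(x,y)$ indexed by $G(\sigma)$ are thus those in the definition of $\chi_\sigma$. Taking them out of the sum over $t$ leaves $g_\sigma(y)$, which proves (6).

Now suppose $\chi_\sigma(y)\neq0$. By (6) and Lemma 1(1),

$$\langle x_0,y\rangle+\langle z,\varepsilon y\rangle\ge0$$

for a dense set of $z$ in the ball $|z|\le c$, hence for all $z$ in that ball. Minimizing over $z$ gives (7). $\blacksquare$

**4.2.** If $y$ ranges over a compact set on which $\mathrm N(y)\ne0$, then (7) bounds $|\varepsilon_\sigma|$ for all $\sigma$ with $\chi_\sigma(y)\ne0$. By (5), only finitely many $\sigma$ occur. Hence the sum

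$$\chi(y)=\sum_{\sigma\in\mathcal U}\chi_\sigma(y)$$

is locally finite off the coordinate hyperplanes.

**Proposition 1.** *Each $\Theta_\sigma$ is regular at $x_0$, the series $S(C)(x_0)$ converges absolutely, and*

$$S(C)(x_0)=\int_{\mathbf R^n}\chi(y)\,e^{-\langle x_0,y\rangle}\,dy .$$

*Proof.* Let $x=x_0+\varepsilon_\sigma z$ with $|z|<c/2$. If $x$ is generic, then (6) and Lemma 1(2) give

$$\Theta_\sigma(x)=\int_{\mathbf R^n}\chi_\sigma(y)\,e^{-\langle x,y\rangle}\,dy.\tag{8}$$

Whether or not $x$ is generic, (7) bounds the integrand by $m\,e^{-c|\varepsilon_\sigma y|/2}$. So the right side of (8) is continuous near $x_0$. Write $\Theta_\sigma$ in lowest terms; its denominator is a product of real linear forms. If one of them vanished at $x_0$, the numerator would vanish on an open piece of the corresponding hyperplane, and would be divisible by that form. Hence $\Theta_\sigma$ is regular at $x_0$, and (8) holds at $x=x_0$.

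To estimate this integral, substitute $u=\varepsilon_\sigma y$, which preserves volume, and put $\xi=\varepsilon_\sigma^{-1}x_0$. By (7), the integrand vanishes unless $c|u|\le\langle\xi,u\rangle$. The slice of this region on which $\langle\xi,u\rangle=w\ge0$ lies in a ball of radius $w/c$, so its $(n-1)$-dimensional volume is at most $(2w/c)^{n-1}$. Thus

$$\int_{\mathbf R^n}|\chi_\sigma(y)|\,e^{-\langle x_0,y\rangle}\,dy\le\frac m{|\xi|}\int_0^\infty\Bigl(\frac{2w}c\Bigr)^{n-1}e^{-w}\,dw.\tag{9}$$

Since $|\xi|\ge|\varepsilon_\sigma^{-1}|\min_ix_0^{(i)}$, these bounds have a finite sum by (5). The series therefore converges absolutely, and we may sum (8) at $x=x_0$ under the integral sign. $\blacksquare$

## 5. Proof of the main theorem

Because $\int_{\Delta_\infty}e^{-\langle x_0,y\rangle}\,dy=1/\mathrm N(x_0)$, Theorem 1 follows from Proposition 1 and the next statement.

**Proposition 2.** *For almost every $y\in\mathbf R^n$, we have $\chi(y)=[y\in\Delta_\infty]$.*

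*Proof.* First let $y\in\Delta_\infty$. Every $\langle A,y\rangle$ is positive, so Lemma 2(1) gives $\chi_\sigma(y)=\prod_{A\in G(\sigma)}[\lambda_{\sigma,A}>0]$. This is $1$ if $x_0$ is in the relative interior of $\sigma$, and $0$ otherwise. Exactly one cone of $C$ has $x_0$ in its relative interior, and that cone belongs to $\mathcal U$. Hence $\chi(y)=1$.

Now let $\mathrm N(y)\ne0$ and $y^{(j)}<0$ for some $j$. For each generator $A$, put $r_A=\langle A,y\rangle/A^{(j)}$. The vectors $A/A^{(j)}$ are distinct, so after excluding countably many hyperplanes we may assume that the numbers $r_A$ are distinct. Consider

$$y(r)=y-re_j,\qquad f(r)=\chi(y(r)),\qquad r\in(y^{(j)},\infty).$$

This path avoids the coordinate hyperplanes, and along it

$$[\langle A,y(r)\rangle<0]=[r>r_A].$$

For large $r$ we have $\langle x_0,y(r)\rangle<0$, so $f(r)=0$ by (7). To conclude that $\chi(y)=f(0)=0$, it suffices to show that $f$ is constant near each point $r_0$ of the interval.

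By §4.2, only the cones in some finite set $\mathcal F\subset\mathcal U$ contribute to $f$ near $r_0$. Thus $f$ is there a polynomial in finitely many of the functions $[r>r_A]$. If $r_0$ is not one of the numbers $r_A$, we are done.

Otherwise $r_0=r_{A_0}$ for a unique generator $A_0$, spanning a ray $\tau$. Enlarge $\mathcal F$ so that the finite set $T=\bigcup_{\sigma\in\mathcal F}T(\sigma)$ contains $T(\tau)$. Choose a generic $x$ so close to $x_0$ that (6) holds for every $\sigma\in\mathcal F$. Then near $r_0$,

$$f(r)=\sum_{t\in T}\ \prod_{A\in G(t)}\bigl([\ell_{t,A}(x)>0]-[r>r_A]\bigr).$$

All factors with $A\ne A_0$ are constant near $r_0$, and a factor with $A=A_0$ occurs exactly when $t\in T(\tau)$. Therefore, for $r$ close to $r_0$,

$$f(r)-f(r_0)=-[r>r_0]\;g_\tau(y(r_0)).$$

The vector $y(r_0)$ is nonzero and orthogonal to $\tau$, so the right side vanishes by Lemma 2(2). This proves the proposition, and with it Theorem 1. $\blacksquare$
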